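\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
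\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\VR}{VR}

\title{A single bar code determines curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bubenik, Hull, Patel and Whittle gave evidence that the short intervals of bar codes, averaged over many samples, detect the curvature of a disk of constant curvature. We prove that one sample is enough and that the curvature may be arbitrary. From the Vietoris-Rips bar codes in degrees $0$ and $1$ of $n$ uniform random points on a smooth Riemannian manifold of dimension at least two, we construct consistent estimators of the volume and of the joint distribution of the Riemann tensor and its covariant derivatives. For an open and dense set of metrics on any closed manifold, we recover the manifold itself in the Gromov-Hausdorff distance. The estimators use only the smallest endpoints, and apply to both geodesic and ambient Euclidean distances. Some hypothesis on the metric is needed for the reconstruction, since these endpoints cannot distinguish two coverings of the same degree. The proof finds, in the unlabeled list of endpoints, the edge lengths of rare rigid clusters of sample points.
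\end{abstract}

\maketitle

\section{Introduction}

Persistent homology turns a finite metric space into a collection of intervals, its \emph{bar code}. For a large random sample of a manifold, a few long intervals reflect the topology of the manifold. The many short intervals come from the random spacing of the points and are usually discarded.

Bubenik, Hull, Patel and Whittle~\cite{BHPW} argued that the short intervals carry geometry. They proved that the largest \v Cech persistence of a triangle of bounded size is an invertible function of the constant curvature $K$ of the ambient surface. They also learned $K$ numerically from Vietoris-Rips persistence landscapes averaged over many samples of a disk. Behind their work lies a general inverse problem. If points are sampled from an \emph{unknown} manifold, how much of its geometry can be recovered from their bar code?

We show that the short intervals of a single large sample determine the distribution of the full curvature tensor and its derivatives, and that for a generic metric they determine the manifold.

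\subsection{Theoretical results: short bars determine geometry}

Let $(M,g)$ be a smooth connected Riemannian manifold without boundary, of dimension $d\geq 2$, with geodesic distance $d_g$. A \emph{smooth distance} on $M$ is a metric $\dist$ that induces the topology of $M$, whose square is smooth near the diagonal, and such that $\dist(x,y)/d_g(x,y)\to1$ as $y\to x$. The two main examples are $d_g$ and the Euclidean distance of an isometric embedding of $M$ in some $\R^m$.

Let $X_n$ consist of $n$ independent random points of $M$, with a smooth distance. Consider its Vietoris-Rips bar codes in degrees $0$ and $1$. The \emph{short endpoints} of $X_n$ are the positive numbers less than $n^{-1/d}/\log n$ that occur as an endpoint of one of the intervals. Our estimators see only $n$, $d$ and this set of numbers.

For an orthonormal frame $u$ at a point of $M$, let $\cR_j(u)$ be the list of the components of $R,\nabla R,\ldots,\nabla^jR$ in that frame, where $R$ is the Riemann tensor. For a compact set $D\subset M$ of positive volume, let $\nu_j(D)$ be the distribution of $\cR_j(u)$ when the point is uniform in $D$ and the frame is uniform at that point. For a surface, $\nu_0(D)$ amounts to the distribution of the Gaussian curvature.

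\begin{theorem}\label{thm:curvature}
Fix $d\geq2$ and $j\geq0$. There are numbers $\hat V_n$ and probability measures $\hat\nu_n$, computed from the short endpoints, with the following property. For every $d$-dimensional $(M,g)$, every smooth distance, and every compact $D\subset M$ of positive volume, if $X_n$ is sampled uniformly from $D$ then
\[
\hat V_n\to\vol(D)\qquad\text{and}\qquad \int\varphi\,d\hat\nu_n\to\int\varphi\,d\nu_j(D)
\]
in probability, for every continuous function $\varphi$.
\end{theorem}

In particular, one bar code gives a consistent estimate of $K$ for the disks of~\cite{BHPW}, or for any other region in a surface of constant curvature. For closed manifolds we also obtain global information.

\begin{corollary}\label{cor:global}
Suppose that $X_n$ is sampled uniformly from a closed $d$-manifold. With probability tending to one, the short endpoints
\begin{enumerate}
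\item give its Euler characteristic exactly, and
\item decide correctly between any two given non-isometric, simply connected, real-analytic manifolds.
\end{enumerate}
\end{corollary}

Our second theorem solves the inverse problem for generic metrics.

\begin{theorem}\label{thm:manifold}
Fix $d\geq2$. There are finite metric spaces $\hat M_n$, computed from the short endpoints, with the following property. Every closed connected $d$-manifold $M$ carries a $C^\infty$-open and dense set of metrics $g$ such that, for every smooth distance and every sampling density bounded between positive constants,
\[
d_{GH}\bigl(\hat M_n,(M,d_g)\bigr)\to0\quad\text{in probability.}
\]
\end{theorem}

The open dense set is explicit. It consists of the metrics whose scalar curvature $S$ gives an embedding $(S,\Delta S,\ldots,\Delta^{2d}S)\colon M\to\R^{2d+1}$. Theorem~\ref{thm:manifold} cannot hold for all metrics, and simple connectivity cannot be dropped from Corollary~\ref{cor:global}(b).

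\begin{proposition}\label{prop:cover}
Let $M_1$ and $M_2$ be Riemannian coverings, of the same finite degree, of a closed manifold, with their geodesic distances. Uniform samples of $n$ points from $M_1$ and $M_2$ can be coupled so that their short endpoints are equal with probability tending to one.
\end{proposition}

For example, this applies to the flat tori $\R^2/(\Z\times4\Z)$ and $\R^2/(2\Z\times2\Z)$.

\subsection{A framework for solving the inverse problem: inference using rigid clusters}

Each endpoint is the distance between two sample points, but the bar code does not say which two. We recover a small number of these missing labels.

We construct a graph $G$ with $v$ vertices, called a \emph{tower}, and a configuration of its vertices in $\R^d$ for which every edge length is an endpoint. The tower has more edges than are needed to fix its shape. When a small copy of it is placed in $M$, the extra lengths determine the Taylor polynomial of the metric to any prescribed order. The length vectors of such copies lie, up to a very small error, on a submanifold $\cV$ that does not depend on $M$. The estimator lists all tuples of endpoints that are close to $\cV$ and reads off one Taylor polynomial from each.

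The main task is to show that no tuple is close to $\cV$ by accident. We work at a scale at which clusters of $v$ points occur and larger clusters do not. A tuple whose edges form a connected graph is then a true copy of $G$, by a theorem on unlabeled rigidity. If the edges form $c\geq2$ components, we rescale the components separately. We prove that a fixed proportion of these $c$ motions are transverse to $\cV$, and that the proportion does not depend on the order of the Taylor polynomial. For a high enough order, this outweighs the roughly $n^c$ ways of choosing the components.

\subsection{Expected impact and limitations}

These results give a general form of the thesis of~\cite{BHPW}. They need no training data, parametric model or repeated sampling.

They concern the information in a bar code, and do not give a practical algorithm. The towers are large, the convergence is very slow, and the endpoints must be known to $O(\log n)$ digits with a large constant (Remark~\ref{rem:noise}). We do not decide whether average persistence landscapes determine $\nu_j$, or whether the long intervals can remove the ambiguity in Proposition~\ref{prop:cover}.

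\subsection{Related work}

Inverse problems for persistence are surveyed in~\cite{OS}. G\'omez and M\'emoli~\cite{GM} recover constant curvature from the set of Vietoris-Rips diagrams of all four-point subsets. Solomon, Wagner and Bendich~\cite{SWB} recover a finite metric space from the diagrams of many labeled subsets. Curvature can be estimated from coordinates~\cite{AL} or from labeled distances~\cite{HB}. In contrast, some natural limiting statistics of the short intervals, or of the small components of random complexes, have been found not to depend on the underlying manifold~\cite{ALL,BS}.

The work closest to our method is that of Beers, Harrington, Leygonie, Lim and Theran~\cite{BHLLT}, who connected bar codes with rigidity theory. They show that a generic point cloud in $\R^d$ is determined by its Vietoris-Rips bar codes if the edges that give the endpoints form a globally rigid graph. Like them, we use the theorem of Gortler, Theran and Thurston~\cite{GTT}, which extends work of Boutin and Kemper~\cite{BK}. In our problem the ambient metric is unknown, the sample as a whole need not be rigid, and the useful endpoints have to be separated from all the others.

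\section{Background}

We collect what we need from persistent homology, geometry, rigidity theory and probability. General references are~\cite{EH,KN,Penrose}.

\subsection{Persistent homology}

For a finite metric space $X$, the \emph{Vietoris-Rips complex} $\VR_t(X)$ has as its simplices the subsets of diameter at most $t$. Homology has coefficients in any fixed field. We use three facts. Every positive finite endpoint of the bar code is a distance between two points of $X$. If a Betti number of $\VR_t(X)$ jumps at $t$, then $t$ is an endpoint in that degree. If $Y\subset X$ has distance more than $s$ from $X\setminus Y$, then the endpoints of $Y$ that are less than $s$ are endpoints of $X$.

\subsection{Distances in normal coordinates}\label{sec:normal}

Fix an integer $k\geq4$. Let $Q(x,y)$ be a polynomial on $\R^d\times\R^d$ with $Q(x,y)=Q(y,x)$ and $Q(x,x)=0$. Then
\[
Q(x,x+w)=h_Q(x)(w,w)+O(|w|^3)
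\]
for a symmetric bilinear form $h_Q(x)$ that is polynomial in $x$. Let $\cN$ be the vector space of those $Q$ whose monomials all have degree between $3$ and $k$ and which satisfy $h_Q(x)(x,\cdot)=0$. It is defined by rational linear equations, and is preserved by the rescaling $Q^r(x,y)=r^{-2}Q(rx,ry)$.

We regard an orthonormal frame as a linear isometry $u\colon\R^d\to T_oM$. Put
\[
\rho_u(x,y)=\dist(\exp_o ux,\exp_o uy)^2,
\]
and let $Q_u$ be the Taylor polynomial of degree $k$ of $\rho_u(x,y)-|x-y|^2$ at the origin. If $g_u$ is the metric in these normal coordinates, then $\rho_u(x,x+w)=g_u(x)(w,w)+O(|w|^3)$. So $h_{Q_u}$ is the Taylor polynomial of degree $k-2$ of $g_u-I$, and the Gauss lemma gives $Q_u\in\cN$. It also follows that, if $k\geq j+4$, then $\cR_j(u)$ is a universal polynomial in the coefficients of $Q_u$.

Uniformly for $o$ in a compact set and $x,y$ in a bounded set, as $r\to0$,
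\begin{equation}\label{eq:taylor}
r^{-2}\rho_u(rx,ry)=|x-y|^2+Q_u^r(x,y)+O(r^{k-1}),
\end{equation}
and the left side differs from $|x-y|^2$ by $O(r)$ in the $C^1$ norm.

\subsection{Rigidity}

A \emph{configuration} $q$ of a graph $H$ assigns a point $q_a\in\R^d$ to each vertex $a$. A collection of points is \emph{generic over} a field $\K\subset\R$ if its coordinates are algebraically independent over $\K$, and \emph{generic} if this holds for $\K=\Q$. For $Q\in\cN$, define vectors indexed by the edges $aa'$ of $H$,
\[
m_H(q)=\bigl(|q_a-q_{a'}|^2\bigr),\qquad Q_H(q)=\bigl(Q(q_a,q_{a'})\bigr).
\]
Products of such vectors are taken entrywise. Let $T_H(q)$ be the image of the differential of $m_H$ at $q$. It consists of the vectors $(\langle q_a-q_{a'},\xi_a-\xi_{a'}\rangle)$ with $\xi_a\in\R^d$. Its orthogonal complement is the space of \emph{stresses}, the vectors $\omega$ with $\sum_{a'}\omega_{aa'}(q_{a'}-q_a)=0$ for every $a$. We call $q$ \emph{regular} if $\dim T_H(q)$ is as large as possible. The regular configurations form a nonempty Zariski open set that contains the generic ones.

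The graph is \emph{rigid} if, for generic $q$, the kernel of the differential consists of the infinitesimal isometries of $\R^d$. Adding a vertex with at least $d$ neighbors preserves rigidity. The graph is \emph{globally rigid} if, for generic $p$, the equality $m_H(q)=m_H(p)$ implies that $q$ is congruent to $p$. Globally rigid graphs are rigid~\cite{AR}. We use two deeper results.

\begin{theorem}[{\cite[Theorem 1.5]{GTT}}]\label{thm:GTT}
Let $d\geq2$, let $G$ be globally rigid in $\R^d$ with $v\geq d+2$ vertices, and let $p$ be generic. Let $H$ be a graph with $v$ vertices whose edges are in bijection with those of $G$. If $m_H(q)=m_G(p)$ for some configuration $q$, then the bijection is induced by an isomorphism of graphs.
\end{theorem}

\begin{theorem}[\cite{GGJ}]\label{thm:GGJ}
A globally rigid graph in $\R^d$ with at least $d+2$ vertices has a connected rigidity matroid. That is, at a generic configuration any two edges lie in the support of a stress whose support is minimal among nonzero stresses.
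\end{theorem}

A stress of minimal support is determined by its support up to a scalar.

\subsection{Counting clusters}

From now on the sampling density $f$ is bounded and vanishes outside a compact set $D$. A set of sample points is \emph{$s$-connected} if joining the pairs at distance at most $s$ gives a connected graph. A small ball of radius $s$ has probability $O(s^d)$. Summing over spanning trees, the expected number of $s$-connected sets of $w$ points is therefore
\begin{equation}\label{eq:clusters}
O\bigl(n(ns^d)^{w-1}\bigr)
\end{equation}
for fixed $w$; compare~\cite[Chapter 3]{Penrose}. Small spheres have measure zero, so almost surely all sufficiently small pairwise distances are distinct.

\section{Persistence and rigidity of towers}

This section is Euclidean and deterministic. We construct the towers and establish the four properties on which the estimator depends.

\subsection{Towers and their persistent homology}

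Let $\Gamma$ be the grid graph on $\{0,1,2\}^{d-1}$. Call a vertex \emph{even} or \emph{odd} according to the sum of its coordinates. Every vertex has degree at least $d-1$. An odd vertex has a coordinate equal to $1$, and so has degree at least $d$.

In the Cartesian product of $\Gamma$ with a path, call the copies of $\Gamma$ \emph{layers} and the edges \emph{lattice edges}. A vertex inherits its parity from $\Gamma$. An edge of $\Gamma$ and two consecutive layers determine a \emph{vertical square}. Let $B_i$ be the product with layers $-i,\ldots,i$, together with one diagonal in each vertical square: the one that joins the odd vertex in the layer nearer to layer $0$ to the even vertex in the other layer.

Let $L,L'$ be consecutive layers, with $L'$ farther from layer $0$. Each even vertex of $L'$ has at least $d$ neighbors in $L$. Each odd vertex of $L'$ has at least $d+1$ neighbors among the vertices of $L$ and the even vertices of $L'$. In the other direction, each odd vertex of $L$ has at least $d+1$ neighbors in $L'$. Each even vertex of $L$ has at least $d$ neighbors among the vertices of $L'$ and the odd vertices of $L$. Thus either layer can be added to the other \emph{one vertex at a time}, with each new vertex having at least $d$ earlier neighbors.

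Put $J=2d\,3^{d-1}+3$ and $B=B_J$. Let $b$ be the number of edges of $B$. It depends only on $d$. Let $P=\dim\cN$ and $N=(4b+1)P$. The \emph{tower} $G=(V,E)$ consists of $2N$ copies of $B$, called \emph{blocks}, with the top layer of each identified with the bottom layer of the next. Number the layers so that the blocks have middle layers $0,2J,4J,\ldots$, and let $v=|V|$.

For small $\eta>0$, place the vertex $(x,i)$ at
\[
(x,\ 0.9\,i)\ \text{ if $x$ is even},\qquad \bigl(x,\ 0.9\,i+\eta\sin(\pi i/J)\bigr)\ \text{ if $x$ is odd}.
\]
The diagonal between layers $i$ and $i+1$ with its odd end in layer $i$ is the shorter one in its square exactly when $\sin(\pi i/J)+\sin(\pi(i+1)/J)>0$. It follows that this configuration satisfies the following open condition.
\begin{itemize}
\item[$(*)$] Lattice edges have length less than $1.1$. Diagonals of vertical squares have length between $1.3$ and $1.4$, and in each square the diagonal in $G$ is the shorter. All other distances exceed $1.4$.
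\end{itemize}

Choose a generic configuration satisfying $(*)$, and vertices $a_0,\ldots,a_d$ in the bottom layer. Let $\cP$ be the vector space of configurations with $q_{a_0}=0$ and $q_{a_i}\in\operatorname{span}(e_1,\ldots,e_i)$ for $1\leq i\leq d$. Move the chosen configuration by an isometry to $p\in\cP$ such that the $i$th coordinate of $p_{a_i}$ is positive. This isometry is algebraic over the original coordinates of $a_0,\ldots,a_d$, so the remaining points of $p$ are still generic. Define
\[
\ell=m_G(p),\qquad T_0=T_G(p),\qquad T=T_0+\{Q_G(p):Q\in\cN\}\subset\R^E.
\]

The goal of this section is the next proposition.

\begin{proposition}\label{prop:tower}
The tower has the following properties.
\begin{enumerate}
\item For any metric on $V$ satisfying $(*)$, the length of each edge of $G$ is an endpoint in degree $0$ or $1$.
\item $G$ is globally rigid.
\item If $Q\in\cN$ and $Q_G(p)\in T_0$, then $Q=0$.
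\item For any partition $E=E_1\sqcup\cdots\sqcup E_c$ into $c\geq2$ nonempty classes, the vectors $\one_{E_1}\ell,\ldots,\one_{E_c}\ell$ span a space of dimension at least $c/(4b)$ in $\R^E/T$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:tower}(a)]
For $t\leq1.1$, the complex $\VR_t$ is a subgraph of the bipartite lattice graph. So $\beta_0-\beta_1$ drops at the length of each lattice edge.

For $1.1\leq t\leq1.4$, every simplex lies in a vertical square, because $\Gamma$ has no triangles. The subcomplex on a square is a $4$-cycle until its shorter diagonal enters, and is contractible afterwards. These subcomplexes meet only in the lattice graph. So $\VR_t$ is homotopy equivalent to the lattice graph with a $2$-cell in each square whose shorter diagonal has entered. This is a subcomplex of the product of $\Gamma$ with an interval, which has no nonzero cellular $2$-cycles. Hence $\beta_1$ drops at the length of each diagonal of $G$.
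\end{proof}

\subsection{Global rigidity of towers}

We start with a form of a familiar principle: a generic vertex with $d+1$ neighbors fixes the distances between those neighbors (compare~\cite{Tanigawa}).

\begin{lemma}\label{lem:anchor}
Let $\K\subset\R$ be a field, let $p_1,\ldots,p_m,q_1,\ldots,q_m\in\K^d$, and let $x,y\in\R^d$ satisfy $|x-p_i|=|y-q_i|$ for all $i$.
\begin{enumerate}
\item If $d$ of the $p_i$ are affinely independent, then $x$ is algebraic over $\K(y)$. If moreover $x$ is generic over $\K$, then $y$ is generic over $\K$ and algebraic over $\K(x)$.
\item If $d+1$ of the $p_i$ are affinely independent and $x$ is generic over $\K$, then some isometry takes $y$ to $x$ and each $q_i$ to $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differences of the squared equations are linear in $x$ and $y$. In (a) they confine $x$ to a line defined over $\K(y)$, and one of the equations is a nontrivial quadratic on that line. The second assertion follows by comparing transcendence degrees.

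In (b) the differences give $x=\Phi(y)$ for an affine map $\Phi$ defined over $\K$. Since $y$ is generic over $\K$, we have $|\Phi(Y)-p_i|^2=|Y-q_i|^2$ identically in $Y$. So $\Phi$ is an isometry and $\Phi(q_i)=p_i$.
\end{proof}

In the next two lemmas, $p$ is any generic configuration of $B_i$, and $q$ is a configuration with the same edge lengths.

\begin{lemma}\label{lem:step}
Let $L,L'$ be consecutive layers, with $L'$ farther from layer $0$. Let $\K$ be a field containing the coordinates of $p$ and $q$ on $L$. If $p|_{L'}$ is generic over $\K$, then $p$ and $q$ are congruent on $L\cup L'$.
\end{lemma}

\begin{proof}
Let $A$ be the set of even vertices of $L'$. For $a\in A$, Lemma~\ref{lem:anchor}(a) shows that $q_a$ is algebraic over $\K(p_a)$. Hence, for every $a\in L'$, the point $p_a$ is generic over the field generated by $\K$ and by $p$ and $q$ on $A\setminus\{a\}$.

Call two vertices \emph{linked} if their distance is the same in $p$ and $q$. Apply Lemma~\ref{lem:anchor}(b) to an odd vertex of $L'$ and its neighbors in $L\cup A$. It shows that two vertices of $A$ with a common odd neighbor in $L'$ are linked.

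For $a\in A$, let $W(a)$ be the set of vertices of $L\cup A$ linked to $a$. It contains at least $d$ vertices of $L$, and a vertex of $A$ other than $a$. By Lemma~\ref{lem:anchor}(b), any two vertices of $W(a)$ are linked. So $W(a)=W(a')$ whenever $a,a'\in A$ are linked. Since $\Gamma$ is connected, all the sets $W(a)$ are equal. Every vertex of $L$ has a neighbor in $A$, so they equal $L\cup A$. Thus $p$ and $q$ are congruent on $L\cup A$. Each remaining vertex has $d+1$ affinely independent neighbors in this set, and these determine its position.
\end{proof}

\begin{lemma}\label{lem:block}
If $i\geq2d\,3^{d-1}+2$, then $B_i$ is globally rigid.
\end{lemma}

\begin{proof}
For $0\leq m\leq i$, let $\K_m$ be the field generated by the coordinates of $p$ and $q$ on layers $0,\ldots,m$. Put
\[
\tau_m=\trdeg_\Q\K_m-d\,3^{d-1}(m+1).
\]
Add the layers one vertex at a time. By Lemma~\ref{lem:anchor}(a), the new point $p_a$ is algebraic over the field generated by $q_a$ and the earlier points. So each vertex raises the transcendence degree by at most $d$, and $\tau_m$ is nonincreasing. Also $\tau_m\geq0$, since $p$ is generic, and $\tau_0\leq d\,3^{d-1}$. Therefore $\tau_m=\tau_{m+1}=\tau_{m+2}$ for some $m\leq i-2$.

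For each vertex $a$ in layers $m+1$ and $m+2$, the point $q_a$ is then generic over the field generated by the earlier points of $p$ and $q$. In particular $q$ is in general position on these two layers. We may thus apply Lemma~\ref{lem:anchor}(a), with $p$ and $q$ exchanged, to the vertices of layer $m+2$. It shows that $p$ on that layer is generic over $\K_{m+1}$. By Lemma~\ref{lem:step}, $p$ and $q$ are congruent on layers $m+1$ and $m+2$. After applying an isometry to $q$, we may assume that they are equal there.

Now start from these two layers and add layers $m,m-1,\ldots,-i$, one vertex at a time. By induction and Lemma~\ref{lem:anchor}(a), the points of $q$ added so far are always algebraic over the field generated by the points of $p$ added so far. So Lemma~\ref{lem:step} applies to every pair of consecutive layers among $0,-1,\ldots,-i$. Each layer contains $3^{d-1}\geq d+1$ points of $p$ in general position, so the resulting isometries all agree. Hence $p$ and $q$ are congruent on the layers numbered at most $0$. By symmetry the same holds on the layers numbered at least $0$, and the two isometries agree on layer $0$.
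\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tower}(b)]
Each block is globally rigid, and consecutive blocks share at least $d+1$ vertices.
\end{proof}

\subsection{Towers and curvature}

We next show that a generic block cannot absorb, by moving its vertices, either a nonzero element of $\cN$ or a rescaling of only some of its edges.

\begin{lemma}\label{lem:detect}
Let $\gamma$ be a real function on the edges of $B$ and let $Q\in\cN$. Let $q$ be generic over a field containing the values of $\gamma$ and the coefficients of $Q$. If
\[
\gamma\,m_B(q)+Q_B(q)\in T_B(q),
\]
then $\gamma$ is constant and $Q=0$.
\end{lemma}

\begin{proof}
The hypothesis says that certain minors vanish at $q$. These are polynomials over the given field, so they vanish identically, and the hypothesis holds at every regular configuration. Scaling a configuration does not change $T_B$. The vector $m_B$ is homogeneous of degree $2$, while all terms of $Q$ have degree at least $3$. Hence, at every regular configuration $q'$,
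\begin{equation}\label{eq:split}
\gamma\,m_B(q')\in T_B(q')\qquad\text{and}\qquad Q_B(q')\in T_B(q').
\end{equation}

\emph{The function $\gamma$ is constant.} We use the projective invariance of stresses~\cite{CW}. Let $\omega$ be a stress of $q$. For small $z\in\R^d$, put $w_a=1+\langle z,q_a\rangle$ and $q'_a=q_a/w_a$. Then $q'$ is regular, and $(\omega_{aa'}w_aw_{a'})$ is a stress of $q'$, because
\[
w_aw_{a'}(q'_{a'}-q'_a)=w_a(q_{a'}-q_a)-\langle z,q_{a'}-q_a\rangle q_a .
\]
This stress is orthogonal to $\gamma\,m_B(q')$, which gives
\[
\sum_{aa'}\gamma_{aa'}\omega_{aa'}\Bigl(\frac{w_{a'}}{w_a}|q_a|^2+\frac{w_a}{w_{a'}}|q_{a'}|^2-2\langle q_a,q_{a'}\rangle\Bigr)=0 .
\]
This is an identity of rational functions of $z$. The hyperplanes $\{w_a=0\}$ are distinct. Multiplying by $w_a$ and restricting to $\{w_a=0\}$, where $w_{a'}=\langle z,q_{a'}-q_a\rangle$, we obtain
\[
\Bigl\langle z,\sum_{a'}\gamma_{aa'}\omega_{aa'}(q_{a'}-q_a)\Bigr\rangle=0 .
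\]
The hyperplane spans $\R^d$, so $\gamma\omega$ is a stress of $q$. If $\omega$ has minimal support, then $\gamma\omega$ is a multiple of $\omega$, and $\gamma$ is constant on that support. By Lemma~\ref{lem:block} and Theorem~\ref{thm:GGJ}, $\gamma$ is constant.

\emph{The polynomial $Q$ is zero.} Let $a_*$ be an odd vertex in the top layer of $B$. The graph $B-a_*$ is rigid, since it is obtained from $B_{J-1}$ by adding vertices with at least $d$ neighbors. Keep $q$ fixed on $B-a_*$, and let $y_0,\ldots,y_d$ be the positions of $d+1$ neighbors of $a_*$. Let the position of $a_*$ be a variable point $x=\sum_i\lambda_iy_i$, where $\sum_i\lambda_i=1$.

For $x$ outside a proper algebraic set, \eqref{eq:split} provides vectors $\xi_a$ such that the value of $Q$ on each edge $aa'$ is $\langle q_a-q_{a'},\xi_a-\xi_{a'}\rangle$. Write $\xi_i$ for the vector at $y_i$. Since $B-a_*$ is rigid, the numbers $c_{il}=\langle y_i-y_l,\xi_i-\xi_l\rangle$ do not depend on $x$. Using $\sum_i\lambda_i(x-y_i)=0$, we get
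\[
\sum_i\lambda_iQ(x,y_i)=-\sum_i\lambda_i\langle x-y_i,\xi_i\rangle=\sum_{i<l}\lambda_i\lambda_lc_{il}.
\]
The two outer expressions are polynomials in $\lambda$, so they agree for all $x$. Take $x=(1-t)y_i+ty_l$ and differentiate at $t=0$. Since $Q(x,y_i)=O(t^2)$, this gives $c_{il}=Q(y_i,y_l)$. Therefore
\begin{equation}\label{eq:bary}
\sum_i\lambda_iQ(x,y_i)=\sum_{i<l}\lambda_i\lambda_lQ(y_i,y_l),\qquad x=\sum_i\lambda_iy_i,\quad\sum_i\lambda_i=1.
\end{equation}
Since the $y_i$ were generic over the coefficients of $Q$, this holds for all $y_0,\ldots,y_d$.

When only two of the $\lambda_i$ are nonzero, \eqref{eq:bary} says that $Q(y,y')/|y-y'|$ is additive under subdivision of a segment. Subdividing finely gives
\[
Q(y,y')=\int_0^1h_Q\bigl(y+t(y'-y)\bigr)(y'-y,y'-y)\,dt .
\]
Restrict to a plane through the origin, with coordinates $z_1,z_2$. There the condition $h_Q(z)(z,\cdot)=0$ reads $h_{11}z_1+h_{12}z_2=h_{12}z_1+h_{22}z_2=0$. It forces $h_Q(z)(w,w)=\psi(z)\det(z,w)^2$ for a polynomial $\psi$. So on this plane $Q(y,y')$ is divisible by $\det(y,y')^2$.

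Finally, in \eqref{eq:bary} take $y_0=0$, any $y_1,y_2$ in the plane, and $(\lambda_0,\lambda_1,\lambda_2)=(1-2t,t,t)$. The left side is $O(t^3)$ and the right side is $t^2Q(y_1,y_2)$. Hence $Q(y_1,y_2)=0$. Any two vectors lie in such a plane, so $Q=0$.
\end{proof}

We return to the configuration $p$ of the tower.

\begin{lemma}\label{lem:few}
Suppose that $E$ is partitioned into $c\leq4bP$ classes and that $\gamma\in\R^E$ is constant on each class. If $Q\in\cN$ and $\gamma\ell+Q_G(p)\in T_0$, then $Q=0$.
\end{lemma}

\begin{proof}
The second, fourth, \ldots, $2N$th blocks are vertex-disjoint and avoid $a_0,\ldots,a_d$. So $p$ is generic on their union. For $0\leq s\leq N$, let $U_s\subset\R^c\times\cN$ be the subspace of pairs $(\gamma,Q)$ such that, on each of the first $s$ of these blocks, the restriction of $\gamma\ell+Q_G(p)$ lies in the space $T_B(p)$ of that block. The given pair lies in $U_N$.

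Suppose that it has $Q\neq0$. The space $U_s$ is defined over the field generated by $p$ on the first $s$ of these blocks. So it contains a pair with $Q\neq0$ that is defined over this field. For $s<N$, the next block is generic over the field, and by Lemma~\ref{lem:detect} that pair is not in $U_{s+1}$. Hence $\dim U_N\leq c+P-N\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tower}(c) and (d)]
Part (c) is Lemma~\ref{lem:few} with $\gamma=0$.

For (d), we first work modulo $T_0$. Say that a class \emph{starts} in the first block in which it has an edge. In each block that starts a class and meets at least two classes, select one class that starts there. Every block after the first shares an edge with its predecessor, so if it starts a class then it meets at least two. A block starts at most $b$ classes. We have therefore selected at least $(c-1)/b\geq c/(2b)$ classes.

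The vectors $\one_{E_i}\ell$ of the selected classes are independent modulo $T_0$. Indeed, given a nontrivial linear combination, consider the first block whose selected class $E_i$ has a nonzero coefficient. On this block the combination is a nonzero multiple of $\one_{E_i}\ell$, and $\one_{E_i}$ is rational and not constant. The block is congruent to a generic configuration, and $m_B$ and $T_B$ are invariant under congruence. So Lemma~\ref{lem:detect} shows that the combination is not in $T_0$.

If $c\leq4bP$, then by Lemma~\ref{lem:few} a combination of the $\one_{E_i}\ell$ lies in $T$ only if it lies in $T_0$, and we are done. If $c>4bP$, then passing from $T_0$ to $T$ lowers the dimension by at most $P$, and $c/(2b)-P>c/(4b)$.
\end{proof}

\section{Estimating curvature using one bar code}

We now define the estimator, show that it makes no false identifications, and count its outputs.

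\subsection{The estimator}

Fix $k\geq\max\{4bd+2,\ j+4\}$ and the corresponding tower. This choice is not circular, since $b$ depends only on $d$. Put
\[
\theta=\frac{1}{v-1/2},\qquad r=n^{-(1+\theta)/d},\qquad\delta=r^{k-3/2}.
\]
For large $n$, all endpoints less than $2r$ are short. By \eqref{eq:clusters}, the expected number of $2r$-connected sets of $w$ sample points is
\begin{equation}\label{eq:sparse}
O\bigl(n^{\theta(v-w+1/2)}\bigr).
\end{equation}
So with probability tending to one there is no such set with $v+1$ points. Call this event $\Omega_n$.

Define $\Psi\colon\cP\times\cN\to\R^E$ by $\Psi(q,Q)=m_G(q)+Q_G(q)$. Its differential at $(p,0)$ has image $T$. The differential is injective, by Proposition~\ref{prop:tower}(b,c) and because $\cP$ contains no nonzero infinitesimal isometry of $p$. So $\Psi$ is a bi-Lipschitz diffeomorphism from a neighborhood of $(p,0)$ onto a submanifold $\cV$ through $\ell$. For $\lambda$ near $\ell$, let $\pi(\lambda)$ be the nearest point of $\cV$, and put $F(\lambda)=\lambda-\pi(\lambda)$. Then $F$ is smooth, and $dF(\ell)$ is the orthogonal projection with kernel $T$.

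Let $\eps>0$ be small. The finitely many conditions that we impose on it depend only on the tower. A tuple $(t_e)_{e\in E}$ of distinct short endpoints is \emph{accepted} if the vector $\lambda=(t_e^2/r^2)_{e\in E}$ satisfies
\begin{equation}\label{eq:accept}
|\lambda-\ell|<\eps\qquad\text{and}\qquad|F(\lambda)|\leq\delta .
\end{equation}
Its \emph{output} is the polynomial $\hat Q\in\cN$ determined by $\pi(\lambda)=\Psi(\hat q,\hat Q^r)$. We take $\eps$ small enough that the first inequality implies $t_e<2r$ for all $e$.

A \emph{copy} of the tower is an injective map $z\colon V\to X_n$ such that the vector
\[
\lambda(z)=\bigl(\dist(z_a,z_{a'})^2/r^2\bigr)_{aa'\in E}
\]
satisfies $|\lambda(z)-\ell|<\eps$. In normal coordinates at $z_{a_0}$, rescaled by $1/r$, a copy is a bounded configuration whose Euclidean squared edge lengths are within $2\eps$ of $\ell$ for large $n$. By global rigidity and compactness, it is as close as we wish to a configuration congruent to $p$, provided that $\eps$ is small. So the Gram-Schmidt process applied to the points $z_{a_1},\ldots,z_{a_d}$ in these coordinates gives a frame $u(z)$ at $z_{a_0}$. In this frame the rescaled coordinates form a configuration $q(z)\in\cP$ close to $p$.

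\subsection{Identifying the towers}

\begin{proposition}\label{prop:identify}
With probability tending to one, taking edge lengths is a bijection from the copies of the tower to the accepted tuples, and the output of each copy $z$ is $Q_{u(z)}+O(r)$. The implied constant does not depend on $z$ or $n$.
\end{proposition}

\begin{lemma}\label{lem:true}
For large $n$, on the event $\Omega_n$, the edge lengths of each copy $z$ form an accepted tuple with output $Q_{u(z)}+O(r)$.
\end{lemma}

\begin{proof}
Since $q(z)$ is close to $p$, the distances in the copy, divided by $r$, satisfy $(*)$. On $\Omega_n$ the copy has distance more than $2r$ from all other sample points. By Proposition~\ref{prop:tower}(a), its edge lengths are endpoints of $X_n$. They are almost surely distinct.

By \eqref{eq:taylor}, $\lambda(z)=\Psi(q(z),Q_{u(z)}^r)+O(r^{k-1})$. So $|F(\lambda(z))|=O(r^{k-1})$, which is less than $\delta$ for large $n$. Since $\Psi$ is bi-Lipschitz, $\hat Q^r-Q_{u(z)}^r=O(r^{k-1})$. Undoing the rescaling multiplies a coefficient of degree $i\leq k$ by $r^{2-i}$. Hence $\hat Q-Q_{u(z)}=O(r)$.
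\end{proof}

A \emph{pattern} is a graph $H$ without isolated vertices, together with a bijection from its edges to $E$. Up to isomorphism there are finitely many patterns. The entries of an accepted tuple are the distances between distinct pairs of sample points. So the tuple arises from an injective map of some pattern into $X_n$.

\begin{lemma}\label{lem:connected}
For large $n$, on the event $\Omega_n$, an accepted tuple that arises from a connected pattern is the tuple of edge lengths of a copy.
\end{lemma}

\begin{proof}
On $\Omega_n$ the pattern $H$ has at most $v$ vertices. Suppose that its edge bijection is not induced by an isomorphism with $G$. Apply Theorem~\ref{thm:GTT} to $H$, with isolated vertices added if necessary. It shows that $\ell$ is not in the image of $m_H$. This image is closed, because $m_H$ is proper modulo translations. We may therefore assume that $2\eps$ is less than its distance from $\ell$. On the other hand, \eqref{eq:taylor} shows that $\lambda$ is within $O(r)$ of this image. This contradicts $|\lambda-\ell|<\eps$.
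\end{proof}

\begin{lemma}\label{lem:disconnected}
Let $H$ be a pattern with $c\geq2$ components. The expected number of injective maps of $H$ into $X_n$ whose edge lengths satisfy \eqref{eq:accept} is $O(n^{-c/(8bd)})$.
\end{lemma}

\begin{proof}
Let $H$ have $w$ vertices, and let $E_1,\ldots,E_c$ be the edge sets of its components. Choose a root in each component, and fix the positions of the roots in $D$. Describe every other vertex by its normal coordinates at the root of its component, rescaled by $1/r$. Call the collection of these coordinates $y\in\R^{d(w-c)}$, and let $\lambda(y)$ be the vector of squared edge lengths divided by $r^2$. Let $Y$ be the set of $y$ for which \eqref{eq:accept} holds. It lies in a fixed ball. The expected number in question is at most
\begin{equation}\label{eq:first}
Cn^wr^{d(w-c)}\sup\Leb(Y)\leq Cn^c\sup\Leb(Y),
\end{equation}
where the supremum is over the positions of the roots.

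By Proposition~\ref{prop:tower}(d), we may number the components so that $\one_{E_1}\ell,\ldots,\one_{E_t}\ell$ are independent modulo $T$, with $t\geq c/(4b)$. Then the linear map
\[
\Lambda(s)=2\sum_{i=1}^ts_i\,dF(\ell)(\one_{E_i}\ell),\qquad s\in\R^t,
\]
is injective. Let $y^s$ be obtained from $y$ by multiplying the coordinates in the $i$th component by $e^{s_i}$, for $i\leq t$.

Suppose that $y$ and $y^s$ both lie in $Y$. Comparing the lengths of one edge in each component gives $|s|=O(\eps+r)$. By the $C^1$ estimate following \eqref{eq:taylor}, at every point of the segment from $0$ to $s$ we have
\[
\lambda(y^s)=\ell+O(\eps+r),\qquad\frac{\partial}{\partial s_i}\lambda(y^s)=2\,\one_{E_i}\ell+O(\eps+r).
\]
Here the constants multiplying $\eps$ depend only on the tower. Therefore
\[
F(\lambda(y^s))-F(\lambda(y))=\Lambda(s)+O\bigl((\eps+r)|s|\bigr).
\]
The left side has norm at most $2\delta$. For small $\eps$ and large $n$, it follows that $|s|=O(\delta)$.

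Use polar coordinates on the space of coordinates of each of the first $t$ components. When all the other variables are fixed, the $t$ radii of a point of $Y$ are bounded and are confined to intervals of length $O(\delta)$. By Fubini's theorem, $\Leb(Y)=O(\delta^t)$. Finally, $r\leq n^{-1/d}$ and $k-3/2\geq4bd+1/2$, so
\[
n^c\delta^t\leq n^{c-(4bd+1/2)c/(4bd)}=n^{-c/(8bd)} .
\]
Together with \eqref{eq:first}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identify}]
By Lemma~\ref{lem:disconnected}, with probability tending to one no accepted tuple arises from a disconnected pattern. Now apply Lemmas~\ref{lem:true} and~\ref{lem:connected}. Different copies give different tuples, since small distances are almost surely distinct and every vertex of $G$ has degree at least two.
\end{proof}

\subsection{Counting the towers}

Let $\kappa>0$ be the Lebesgue measure of the bounded set
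\[
Y_0=\{y\in(\R^d)^V: y_{a_0}=0,\ |m_G(y)-\ell|<\eps\}
\]
in $\R^{d(v-1)}$. For a bounded measurable function $\phi$ on the frame bundle, let $\bar\phi(x)$ be its average over the frames at $x$. Put $Z_\phi=\sum_z\phi(u(z))$, where the sum is over all copies.

\begin{lemma}\label{lem:count}
We have $\Var Z_\phi=O(\|\phi\|_\infty^2\,n^{\theta/2})$ and
\[
n^{-\theta/2}\,\E Z_\phi\to\kappa\int_M\bar\phi\,f^v\,d\!\vol .
\]
\end{lemma}

\begin{proof}
Write $x=z_{a_0}$, and let $y$ be the rescaled normal coordinates of the copy in a frame $u_x$ at $x$. Then
\[
\E Z_\phi=\frac{n!}{(n-v)!}\,r^{d(v-1)}\int_M\int\one_{\{|\lambda-\ell|<\eps\}}\,\phi(u(z))\,f(x)\prod_{a\neq a_0}f(\exp_xru_xy_a)\,(1+O(r))\,dy\,d\!\vol(x).
\]
The factor in front is asymptotic to $n^{\theta/2}$. The indicator converges to that of $Y_0$ almost everywhere, since the boundary of $Y_0$ lies in a proper algebraic set. At each Lebesgue point $x$ of $f$, the product converges to $f(x)^{v-1}$ in measure. The frame $u(z)$ is $u_x$ composed with the Gram-Schmidt frame of $y$. The latter is uniformly distributed when $y$ is uniform in $Y_0$, because $Y_0$ is invariant under $O(d)$. Dominated convergence gives the limit.

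Terms of $Z_\phi$ that involve disjoint sets of sample indices are independent. Two overlapping copies form a $2r$-connected set with between $v$ and $2v-1$ points. The variance bound now follows from \eqref{eq:sparse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
To each output $\hat Q$ apply the polynomial of Section~\ref{sec:normal} that expresses $\cR_j(u)$ in terms of $Q_u$. Let $\hat\nu_n$ be the empirical distribution of the results. If there are $A_n$ accepted tuples, put
\[
\hat V_n=\bigl(\kappa\,n^{\theta/2}/A_n\bigr)^{1/(v-1)} .
\]
When $A_n=0$, define both arbitrarily.

Here $f=\one_D/\vol(D)$. By Proposition~\ref{prop:identify}, with probability tending to one, $A_n=Z_1$ and $\int\varphi\,d\hat\nu_n=Z_{\varphi\circ\cR_j}/Z_1+o(1)$. We have used that the frames over $D$ form a compact set. By Lemma~\ref{lem:count} and Chebyshev's inequality,
\[
n^{-\theta/2}Z_{\varphi\circ\cR_j}\to\kappa\vol(D)^{1-v}\int\varphi\,d\nu_j(D)
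\]
in probability, and likewise with $\varphi=1$. Both assertions follow.
\end{proof}

\begin{remark}\label{rem:noise}
Exact endpoints are not needed. Replacing each distinct endpoint by a number within $r^k$ of it changes $\lambda$ by $O(r^{k-1})=o(\delta)$. The proofs then apply with $\delta$ replaced by $2\delta$ in Lemma~\ref{lem:disconnected}. The accepted copies lie between those defined with tolerances $\eps'<\eps<\eps''$, for any such $\eps',\eps''$, and $\kappa$ is continuous in $\eps$. So the limits are unchanged.

We may also add further pairwise distances to the input without affecting the proofs. In particular, our theorems hold when the input is the unlabeled set of all distances in the sample.
\end{remark}

\section{Recovering the manifold}

We now pass from local to global information.

\subsection{Euler characteristic and analytic manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
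By the Chern-Gauss-Bonnet theorem, $\chi(M)=\vol(M)\int\varphi\,d\nu_0(M)$ for a universal polynomial $\varphi$, which is zero when $d$ is odd. Rounding $\hat V_n\int\varphi\,d\hat\nu_n$ to the nearest integer proves (a).

For (b), by Theorem~\ref{thm:curvature} it suffices to show that two such manifolds with $\nu_j(M)=\nu_j(M')$ for all $j$ are isometric. The support of $\nu_j(M)$ is the image of $\cR_j$. Fix a frame $u$ of $M$. The sets of frames $u'$ of $M'$ with $\cR_j(u')=\cR_j(u)$ are nonempty, compact and nested, so some $u'$ lies in all of them. Between complete, simply connected, analytic manifolds, a linear isometry of tangent spaces that preserves $R$ and all its covariant derivatives extends to an isometry~\cite[Chapter VI, \S7]{KN}.
\end{proof}

\subsection{Generic metrics}

Let $M$ be closed and put $\Theta_g=(S,\Delta S,\ldots,\Delta^{2d}S)\colon M\to\R^{2d+1}$. The use of curvature invariants as coordinates goes back to Cartan's method of equivalence; see~\cite{Olver}. The following lemma is a standard application of transversality, in the spirit of~\cite{Hebda}.

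\begin{lemma}\label{lem:generic}
The metrics $g$ for which $\Theta_g$ is an embedding form an open and dense set in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Openness holds because embeddings are open in the $C^1$ topology. The $1$-jet of $\Theta_g$ at $x$ is a smooth function of the $(4d+3)$-jet of $g$ at $x$. We claim that this function is a submersion.

Under the variation $e^{2t\sigma}g$, the derivative of $\Delta^iS$ is $-2(d-1)\Delta^{i+1}\sigma$ plus terms of lower order in $\sigma$. Assign the order $2i+2$ to the component $\Delta^iS(x)$ of the $1$-jet, and the order $2i+3$ to the component $d(\Delta^iS)(x)$. Let $\sigma$ be, near $x$, a homogeneous polynomial of degree $m\in\{2i+2,2i+3\}$ in normal coordinates. Then the components of order less than $m$ have derivative zero. The component of order $m$ has derivative $-2(d-1)\Delta_0^{i+1}\sigma$, where $\Delta_0$ is the Euclidean Laplacian. This is an arbitrary constant if $m=2i+2$, and an arbitrary linear form if $m=2i+3$. The claim follows by triangularity.

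The $1$-jets of maps to $\R^{2d+1}$ that are not immersive form finitely many submanifolds of codimension at least $d+2$. The pairs of jets with the same value have codimension $2d+1$. By the claim, their preimages in the spaces of jets and pairs of jets of metrics have the same codimensions, which exceed $d$ and $2d$ respectively. The jet and multijet transversality theorems~\cite[Chapter II, \S4]{GG}, applied to sections of the bundle of metrics, show that $\Theta_g$ is an injective immersion for a dense set of $g$.
\end{proof}

We reconstruct distances by shortest paths in a neighborhood graph, as in~\cite{Isomap}.

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Suppose that $\Theta=\Theta_g$ is an embedding, and run the estimator with $j=4d+1$. For a frame $u$ at $x$, the point $\Theta(x)$ and the injective linear map $d\Theta_x\circ u$ are universal polynomials in $\cR_j(u)$. Let $x_i$ and $u_i$ be the base points and frames of the copies. By Proposition~\ref{prop:identify}, with probability tending to one the outputs give us
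\[
\hat y_i=\Theta(x_i)+O(r),\qquad\hat A_i=d\Theta_{x_i}\circ u_i+O(r).
\]

Put $\eta=1/\log n$. Cover $M$ by $O(\eta^{-2d})$ balls of radius $\eta^2/2$. Since $f$ is bounded below, the integral formula in the proof of Lemma~\ref{lem:count} shows that the expected number of copies based in each ball is at least a constant times $n^{\theta/2}\eta^{2d}$. By the variance bound, the probability that some ball contains no $x_i$ is $O(n^{-\theta/2}\eta^{-6d})$, which tends to zero. So we may assume that the $x_i$ are $\eta^2$-dense in $M$.

Form a graph on the accepted tuples. Join $i$ and $l$ if $|\hat y_i-\hat y_l|\leq\eta$, and give this edge the weight
\[
w_{il}=\max\bigl\{|\hat A_i^+(\hat y_l-\hat y_i)|,\ |\hat A_l^+(\hat y_i-\hat y_l)|\bigr\}+\eta^{3/2},
\]
where $A^+$ is the Moore-Penrose inverse. Let $\hat M_n$ be the vertex set with the shortest path metric $\hat d$, or a point if the graph is empty or disconnected.

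Since $\Theta$ is bi-Lipschitz, joined vertices satisfy $d_g(x_i,x_l)=O(\eta)$. Write $x_l=\exp_{x_i}(u_i\xi)$ with $|\xi|=d_g(x_i,x_l)$. Then $\hat y_l-\hat y_i=\hat A_i\xi+O(\eta^2)$, and the maps $\hat A_i^+$ are uniformly bounded left inverses. Hence for large $n$,
\[
d_g(x_i,x_l)\leq w_{il}\leq d_g(x_i,x_l)+2\eta^{3/2}.
\]
The first inequality gives $\hat d(i,l)\geq d_g(x_i,x_l)$ for all $i,l$.

For the reverse inequality, divide a minimizing geodesic from $x_i$ to $x_l$ into $O(1/\eta)$ pieces, each of length at most a small constant times $\eta$. Move each division point by at most $\eta^2$ to a base point. Consecutive points are then equal or joined in the graph, so the graph is connected and
\[
\hat d(i,l)\leq d_g(x_i,x_l)+O(\eta^{1/2}).
\]
Thus $d_{GH}(\hat M_n,(M,d_g))=O(\eta^{1/2})$ with probability tending to one. Lemma~\ref{lem:generic} completes the proof.
\end{proof}

\subsection{Coverings}

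\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $M_0$ be the common base, let $m$ be the degree, and put $s=n^{-1/d}/\log n$. Sample $n$ uniform points from $M_0$, and join the pairs at distance at most $s$. For large $n$, every ball of radius $s$ has probability at most $1/(2n)$. So the expected number of paths with $i$ edges is at most $n2^{-i}$. With probability tending to one, every component therefore has diameter $O(s\log n)=o(1)$, and lies in a small convex ball that is evenly covered by both $M_1$ and $M_2$.

For each component, choose such a ball and number its $m$ sheets in each covering. Give the points independent uniform labels in $\{1,\ldots,m\}$, and lift each point to the sheet with its label in both coverings. On the exceptional event, lift the points independently and uniformly. Conditionally on the base points, the lifts to a given covering are independent and uniform in their fibers. So they form a uniform sample.

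Off the exceptional event, two lifted points are within distance $s$ exactly when their base points are within distance $s$ and their labels agree. In that case their distance is the distance in $M_0$. Hence the two Vietoris-Rips filtrations are identical up to scale $s$.
\end{proof}

\end{document}
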